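# Inertia and the dispersion laws of particles driven in disordered racetracks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the dispersion constant $D$ of particles driven along disordered tracks vanishes at large force $f$ and zero temperature. Elías and Kolton found $D\sim 1/f$ for random-field and $D\sim 1/f^3$ for random-bond disorder in overdamped toy models, and concluded from simulations that both laws survive inertia, transverse motion and softness. For a general class of bounded short-range disorder we prove that the first law is universal and the second is not. In the random-bond case $D\simeq\Psi(mf)/f^3$, where $m$ is the mass and $\Psi$ is an explicit functional of the disorder. Any $m>0$ changes the exponent: $D\propto 1/(m^4f^7)$ in a strictly one-dimensional track, and $D\propto 1/(mf^4)$ if the particle can move sideways. We obtain the amplitudes with error bounds, the full crossover in closed form for the original toy model, and the corresponding laws for an elastic dimer and a skyrmion. The derivation rests on an energy balance that relates dispersion to fluctuations of the dissipated power.

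## I. Introduction

Racetrack memories store bits in domain walls or skyrmions, which are pushed along narrow magnetic strips [1,2]. Vortices and colloids in channels are transported in much the same way. Each track has its own frozen defects, so particles launched together in parallel tracks fall out of step even at zero temperature, as micromagnetic simulations show [3]. The variance of their positions grows at a rate $D$, which limits the distance over which a row of bits stays in register.

At large velocity $v$ the pinning forces act as a noise of strength $1/v$, the shaking temperature of Koshelev and Vinokur [4]. For overdamped motion the associated diffusion limit is due to Kesten and Papanicolaou [5]. This term describes random-field (RF) disorder. For random-bond (RB) disorder, where the force derives from a bounded potential, it survives only across the direction of motion [6]. The longitudinal dispersion is then of higher order: Kolton found $D\sim v^{-3}$ for an overdamped vortex among dilute traps [7], and simulations of a vortex line give the same power [8]. Overdamped motion in piecewise linear random potentials can be solved exactly [8,9].

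The closest work to ours is that of Elías and Kolton [10]. They solved several piecewise linear models and obtained $D\sim f^{-1}$ (RF) and $D\sim f^{-3}$ (RB). Their simulations led them to conclude that these exponents also hold for massive particles, for tracks of finite width and for deformable objects. To our knowledge these extensions have not been derived.

Here we solve the large-drive problem in each of these settings. The RF exponent is always 1. The RB exponent is 3 for massless particles, but inertia raises it to 7 in one dimension and to 4 when a transverse coordinate is present. The first of these results contradicts the conclusion of Ref. [10] for the very model simulated there.

Section II defines the model. Section III gives exact formulas for $D$ and states the main result. Section IV proves it and extends it to dimers and skyrmions, and Sec. V discusses the consequences. Three technical steps are proved in the appendices.

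## II. A mechanical model

A particle at $\mathbf r=(x,\mathbf y)$, with $\mathbf y\in\mathbb R^{d-1}$, obeys

$$
m\ddot{\mathbf r}=f\hat{\mathbf x}-\dot{\mathbf r}-\kappa\mathbf y+\mathbf F(\mathbf r),\qquad m,\kappa\ge0 . \tag{1}
$$

The friction constant is set to one. For $d=1$ there is no $\mathbf y$. For $d\ge2$, $\kappa>0$ describes a narrow track and $\kappa=0$ an open one. The particle arrives in free flight from a clean region $x<0$ and reaches the origin at $t=0$.

The disorder is built from independent, identically distributed slab variables $\omega_n$, whose law is invariant under the transverse translations $\theta_{\mathbf y}$:

$$
\mathbf F(n+s,\mathbf y)=\Phi(s;\theta_{\mathbf y}\omega_n,\theta_{\mathbf y}\omega_{n-1}),\qquad 0\le s<1 . \tag{2}
$$

We assume $|\Phi|\le1$ and $\langle\mathbf F\rangle=0$. We also assume that $\Phi$ is piecewise continuous in $s$ and uniformly Lipschitz under separate translations of its two slab arguments. An example is $\mathbf F=\sum_n\boldsymbol\varphi_n(x-n,\mathbf y)$, where the $\boldsymbol\varphi_n$ are independent copies of a bounded, smooth, centered, transversely homogeneous field supported in $0\le x<2$. For $d=1$, Eq. (2) includes all the piecewise constant force fields of Ref. [10].

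We are interested in

$$
v=\lim_{t\to\infty}\frac{\langle x(t)\rangle}{t},\qquad D=\lim_{t\to\infty}\frac{\langle[x(t)-vt]^2\rangle}{t}, \tag{3}
$$

where the average is over tracks. For a random function $A(x)$ we write

$$
S[A]=\lim_{L\to\infty}\frac1L\,\mathrm{Var}\int_0^LA\,dx , \tag{4}
$$

which is a covariance matrix if $A$ is a vector. Fields inside $S$ are evaluated on a straight line, $\mathbf y=0$. The matrix $\Delta=S[\mathbf F]$ has a longitudinal entry $\Delta_\parallel$ and a transverse block $\Delta_\perp$.

The disorder is RF if $\Delta_\parallel>0$. It is RB if $\mathbf F=-\nabla U$, with $U$ bounded, continuous, centered and of the form (2). In that case only the block $\Delta_\perp$ can be nonzero.

Throughout, $0\le m\le m_0$ with $m_0$ arbitrary, and $f$ exceeds a constant. Constants $C$ and $O(\cdot)$ terms may depend on $m_0$, $\kappa$, $d$ and the bounds on the disorder, but not on $f$ or $m$. A term called "bounded" in an equation is bounded in $x$, $t$ and the disorder at fixed $f$ and $m$.

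## III. Exact results

The velocity stays within a constant of $f\hat{\mathbf x}$, so the particle always advances and $x$ can serve as a clock. At position $x$ we write

$$
\mathbf u=(\delta,\mathbf w)=\dot{\mathbf r}-f\hat{\mathbf x},\qquad p=f+\delta,\qquad \lambda=mf,\qquad \varepsilon=\frac1{1+\lambda}.
$$

The length $\lambda$ is the distance covered in one inertial relaxation time. We use three facts.

*Passage times* (Appendices A and B). The velocity approaches a steady state that is a function of independent slab variables. The limits (3) exist, $(x-vt)/\sqrt t$ becomes Gaussian, and

$$
v^{-1}=\langle1/p\rangle,\qquad D=v^3S[1/p]. \tag{5}
$$

Averages of functions of $x$ include an average over one cell. Equation (5) extends the independent-cell formula of Refs. [10,11].

To estimate $S$, let $\|A\|=\sup|A|$. Let $[\![A]\!]$ be the integral over $x$ of the largest change in $A(x)$ that replacing one slab variable can produce. Then $\sqrt S$ is a seminorm, and

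$$
\sqrt{S[A]}\le[\![A]\!],\qquad [\![AB]\!]\le\|A\|[\![B]\!]+\|B\|[\![A]\!],\qquad [\![\mathcal R*A]\!]\le\|\mathcal R\|_1[\![A]\!]. \tag{6}
$$

We write $A\cong B$ when $A-B$ is the derivative of a bounded function, which implies $S[A]=S[B]$.

*Linearization* (Appendix B). There is a process $\mathbf F^0(x)$, with the law of $\mathbf F(x,0)$, such that $\mathbf u$ is close to the bounded solution $\mathbf z$ of

$$
\lambda\mathbf z'+\mathbf z+\boldsymbol\zeta=\mathbf F^0,\qquad \boldsymbol\zeta'=\nu\mathbf z_y,\qquad \nu=\kappa/f . \tag{7}
$$

Here $\boldsymbol\zeta$ is transverse, and is absent if $\kappa=0$. Explicitly $\mathbf z=(K*F^0_x,\;G*\mathbf F^0_y)$ and $\boldsymbol\zeta=H*\mathbf F^0_y$, with causal kernels whose Laplace transforms are

$$
\hat K=\frac1{1+\lambda s},\qquad \hat H=\frac{\nu}{\lambda s^2+s+\nu},\qquad \hat G=\hat K(1-\hat H). \tag{8}
$$

Thus $K(x)=e^{-x/\lambda}/\lambda$ for $x>0$, which reduces to a Dirac mass at $m=0$. The three kernels have $L^1$ norm at most $C$, and

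$$
\|\mathbf u\|+[\![\mathbf u]\!]\le C,\qquad \|\mathbf u-\mathbf z\|+[\![\mathbf u-\mathbf z]\!]\le C/f . \tag{9}
$$

*Quadratic forms* (Appendix C). Let $V$ be $\mathbf F^0$ or $U$, and let $\Delta_V=S[V]$. For an exponentially decaying causal kernel $\mathcal R$ of total variation $\mathrm{TV}(\mathcal R)$,

$$
\sqrt{S[V\cdot\mathcal R*V]}=\Big(\int\mathrm{tr}\,(\Delta_V\mathcal R\Delta_V\mathcal R^{\mathsf T})\,dx\Big)^{1/2}+O\big(\mathrm{TV}(\mathcal R)\big). \tag{10}
$$

### A. RF case

Write $1/p=1/f-\delta/f^2+\delta^2/(f^2p)$. By Eqs. (6) and (9), this differs from $1/f-z_x/f^2$ by $O(f^{-3})$ in both $\|\cdot\|$ and $[\![\cdot]\!]$. Since $z_x\cong F^0_x$, Eq. (5) gives $v=f+O(1/f)$ and

$$
D=\frac{\Delta_\parallel}{f}+O(f^{-2}), \tag{11}
$$

whatever the mass, dimension or confinement.

For $\kappa=0$, Appendix A gives the transverse dispersion matrix $D_\perp=vS[(\mathbf w-\mathbf v_\perp)/p]$, where $\mathbf v_\perp=v\langle\mathbf w/p\rangle=O(1/f)$. The same estimate yields, for either type of disorder,

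$$
D_\perp=\frac{\Delta_\perp}{f}+O(f^{-2}). \tag{12}
$$

### B. RB case

Now $\Delta_\parallel=0$, and further cancellations occur. They are all captured by the energy $\mathcal E=m\dot{\mathbf r}^2/2+\kappa\mathbf y^2/2+U$, which is bounded and satisfies

$$
\dot{\mathcal E}=fp-p^2-\mathbf w^2=-f\delta-\mathbf u^2 .
$$

On average this is the familiar power balance of fast flow. We use it track by track. Since $\int\delta\,dt=x-ft$, the time needed to reach $x$ is

$$
t(x)=\frac xf+\frac1{f^3}\int_0^xQ\,dx'+\frac{\mathcal E(x)-\mathcal E(0)}{f^2},\qquad Q=\frac fp\,\mathbf u^2 . \tag{13}
$$

The last term is bounded, so Eq. (5) becomes the exact relation

$$
\frac1v=\frac1f+\frac{\langle Q\rangle}{f^3},\qquad D=\frac{v^3}{f^6}\,S[Q]. \tag{14}
$$

RB dispersion is therefore set by the fluctuations of the power $\mathbf u^2$ dissipated in the frame of free flight.

Multiplying Eq. (7) by $\mathbf z$ gives the linear analogue $\mathbf z^2\cong\mathbf F^0\cdot\mathbf z$. For $\kappa=0$ this defines the scaling function

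$$
\Psi(\lambda)=S[(K*\mathbf F)^2]=S[\mathbf F\cdot K*\mathbf F],\qquad \Psi(0)=S[\mathbf F^2]. \tag{15}
$$

Our main result is that, for any $\kappa\ge0$ and uniformly in $0\le m\le m_0$,

$$
D=\frac{1}{f^3}\times\begin{cases}\Psi(mf)+O(\varepsilon^4f^{-1}),&d=1,\\[2pt] \Psi(mf)+O(\varepsilon f^{-1/4}),&d\ge2,\end{cases} \tag{16}
$$

where, for $\lambda\ge1$,

$$
\Psi(\lambda)=\begin{cases}S[U^2]\,\lambda^{-4}+O(\lambda^{-9/2}),&d=1,\\[2pt] \tfrac12\,\mathrm{tr}\,\Delta_\perp^2\;\lambda^{-1}+O(\lambda^{-3/2}),&d\ge2.\end{cases} \tag{17}
$$

The proofs are in Secs. IV A and IV B. In particular $f^3D\to0$ for every fixed $m>0$.

### C. Box distribution of random forces

The RB model solved in Ref. [10] at $m=0$, and simulated there at $m>0$, is $F(n+s)=R_n\,\mathrm{sign}(s-\frac12)$, with independent $R_n$ uniform in $[-1,1]$. Put $q=e^{-1/(2\lambda)}$. Integrating $K$ over pairs of half cells gives

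$$
\int_n^{n+1}F\,(K*F)\,dx=aR_n^2+\sum_{j\ge1}b_jR_nR_{n-j},
$$

with $a=1-\lambda(1-q)(3-q)$ and $b_j=-\lambda(1-q)^4q^{2j-2}$. The variables $R_n^2$ and $R_nR_{n-j}$ are mutually uncorrelated, with variances $4/45$ and $1/9$. Hence

$$
\Psi(\lambda)=\frac4{45}\big[1-\lambda(1-q)(3-q)\big]^2+\frac{\lambda^2(1-q)^8}{9(1-q^4)} . \tag{18}
$$

At $\lambda=0$ we recover $D\simeq4/(45f^3)$ [10]. For large $\lambda$, $a\simeq1/(12\lambda^2)$ and the second term is $O(\lambda^{-5})$, so

$$
D\simeq\frac1{1620\,m^4f^7}. \tag{19}
$$

This agrees with Eq. (17), because $U=R_n\min(s,1-s)$ gives $S[U^2]=(4/45)/12^2$. The crossover starts early: $\Psi(\lambda)/\Psi(0)$ is about $1/2$ at $\lambda=0.1$ and about $4\times10^{-3}$ at $\lambda=1$.

## IV. Results for different models

### A. Massive particles in a one-dimensional track

For $d=1$ we have $F^0=F$, and Eq. (1) reads $mp\,\delta'=F-\delta$. In terms of $\chi=\delta+\delta^2/2f$ this is

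$$
\lambda\chi'+\chi=F+\frac{\delta^2}{2f}. \tag{20}
$$

The steady state therefore satisfies $\delta=z+(K*\delta^2-\delta^2)/2f$, with $z=K*F$. By Eqs. (6) and (9), $\|\delta-z\|\le C\|\delta\|/f$ and $[\![\delta-z]\!]\le C[\![\delta]\!]/f$. For large $f$ it follows that

$$
\|\delta-z\|\le C\|z\|/f,\qquad[\![\delta-z]\!]\le C[\![z]\!]/f . \tag{21}
$$

For RB disorder and $\lambda>0$, an integration by parts gives

$$
z=-(U-K*U)/\lambda . \tag{22}
$$

Using $z=K*F$ for $\lambda\le1$ and Eq. (22) otherwise, we get $\|z\|+[\![z]\!]\le C\varepsilon$. Since $Q-z^2=(\delta-z)(\delta+z)-\delta^3/p$, Eqs. (6) and (21) imply

$$
[\![Q-z^2]\!]\le C\varepsilon^2/f,\qquad \sqrt\Psi\le[\![z^2]\!]\le C\varepsilon^2 .
$$

Thus $S[Q]=\Psi+O(\varepsilon^4/f)$. With Eq. (14), this proves the first line of Eq. (16).

To find the tail of $\Psi$ we use $F=-U'$ and $\lambda z'=F-z$:

$$
Fz\cong Uz'=\frac{U(F-z)}{\lambda}\cong-\frac{Uz}\lambda=\frac{U^2-U\,(K*U)}{\lambda^2}.
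$$

We have $\int K^2=1/(2\lambda)$ and $\mathrm{TV}(K)=2/\lambda$, so Eq. (10) gives $S[U(K*U)]=O(1/\lambda)$. This proves the first line of Eq. (17).

The steep decay has a simple origin. A massive particle slows by $U/mf$ on a bump. While slower it loses less energy to friction, so it leaves the bump slightly faster than it entered and recovers the delay to first order. Only the term in $U^2$ accumulates.

Equation (22) also gives $m\langle\delta^2\rangle\simeq\langle U^2\rangle/(mf^2)$, which is much larger than $D$. This accounts for the failure of equipartition left open in Ref. [10]: $D$ measures the slow fluctuations of $\delta^2$, not its mean.

### B. Quasi one-dimensional and open tracks

Let $d\ge2$. From $Q-\mathbf z^2=(\mathbf u-\mathbf z)\cdot(\mathbf u+\mathbf z)-\mathbf u^2\delta/p$ and Eqs. (6) and (9),

$$
\sqrt{S[Q]}=\sqrt{S[\mathbf F^0\cdot\mathbf z]}+O(1/f). \tag{23}
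$$

We evaluate the right side in two ways.

First take $\lambda\ge1$ and apply Eq. (10) to $\mathcal R=\mathrm{diag}(K,G,\dots,G)$. Because $G=K-K*H$, we have $\mathrm{TV}(\mathcal R)\le C/\lambda$. For $x>0$ the kernels satisfy $\lambda G'+G+H=0$ and $H'=\nu G$, with $G(0^+)=1/\lambda$ and $H(0)=0$. Multiplying the first equation by $G$ and integrating gives $\int G^2=1/(2\lambda)$ for every $\kappa$. Only the transverse block of $\Delta$ is nonzero, so

$$
\sqrt{S[\mathbf F^0\cdot\mathbf z]}=\Big(\frac{\mathrm{tr}\,\Delta_\perp^2}{2\lambda}\Big)^{1/2}+O(1/\lambda). \tag{24}
$$

For $\kappa=0$ this is the second line of Eq. (17).

Next, for any $\lambda$, removing the confinement changes $\mathbf F^0\cdot\mathbf z$ by $\mathbf F^0_y\cdot(K*H*\mathbf F^0_y)$. The kernel $K*H$ has total variation at most $\mathrm{TV}(H)=\nu\|G\|_1\le C/f$. The same bound holds for its supremum, so $\int(K*H)^2\le C/f$. By Eq. (10), the confinement changes $\sqrt S$ by $O(f^{-1/2})$.

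These two estimates, Eq. (23) and $1/f\le C\varepsilon$ give

$$
\big|\sqrt{S[Q]}-\sqrt\Psi\big|\le C\min(f^{-1/2},\varepsilon)\le C\varepsilon^{1/2}f^{-1/4}.
$$

Since $\Psi\le C\varepsilon$, the second line of Eq. (16) follows. At $m=0$ and at fixed $m>0$ the same bounds give, respectively,

$$
D=\frac{S[\mathbf F^2]}{f^3}+O(f^{-7/2}),\qquad D=\frac{\mathrm{tr}\,\Delta_\perp^2}{2mf^4}+O(f^{-9/2}). \tag{25}
$$

The last amplitude is generically positive. For $U=\sum_nU_n(x-n,\mathbf y)$ with independent terms, $\Delta_\perp$ is the covariance of $\nabla_{\mathbf y}\int U_0\,dx$, which vanishes only if this line integral is independent of $\mathbf y$.

Physically, transverse kicks add up like a random force. They feed a fluctuating kinetic energy that is drawn from the forward motion. Combining Eqs. (12) and (25) for an open track gives a relation in which the disorder no longer appears:

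$$
D\simeq\frac{\mathrm{tr}\,D_\perp^2}{2mv^2}. \tag{26}
$$

### C. Soft particles

We add a mass to the elastic dimer of Ref. [10]:

$$
m\ddot x_{1,2}=f-\dot x_{1,2}+F(x_{1,2})\pm k(x_2-x_1-l),
$$

with $k,l>0$ fixed. Constants may now depend on $k$ and $l$. The dimer arrives unstretched and in free flight. Its bond length and excess velocities are linear responses to forces of size at most one, so they are at most $C$.

The useful step is to compare the two beads at the same place rather than at the same time. Let $t_i(x)$ be the time at which bead $i$ passes $x$. Define $\delta_i$, $p_i$, $\chi_i$ and $Q_i$ at that moment, and put

$$
\rho_i=\delta_i/p_i,\qquad b=f(t_1-t_2)-l .
$$

Then $ft_i'=1-\rho_i$. The bond lengths $\ell_i$ at the times $t_i(x)$ therefore solve

$$
\ell_1=l+b+\int_x^{x+\ell_1}\rho_2,\qquad \ell_2=l+b+\int_{x-\ell_2}^{x}\rho_1 .
$$

As $|\rho_i|\le1/2$, these equations determine the $\ell_i$ as Lipschitz functions of $b$ and $\rho_{1,2}$. The equations of motion become

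$$
\lambda\chi_{1,2}'+\chi_{1,2}=F\pm kb+n_{1,2},\qquad b'=(\chi_2-\chi_1+n_3)/f, \tag{27}
$$

where

$$
n_1=\frac{\delta_1^2}{2f}+k\!\int_x^{x+\ell_1}\!\!\rho_2,\quad n_2=\frac{\delta_2^2}{2f}-k\!\int_{x-\ell_2}^{x}\!\!\rho_1,\quad n_3=f(\rho_2-\rho_1)-(\chi_2-\chi_1).
$$

Take $X=\big(\tfrac12(\chi_1+\chi_2),\,\chi_2-\chi_1,\,2kb\big)$. The linear part of Eq. (27) is Eq. (7) with $\kappa=2k$ and no transverse force, so its solution is $Z=(K*F,0,0)$.

The terms $N=(n_1,n_2,n_3)$ vanish at $X=0$ and do not contain the disorder. They obey the bound (B3) without its last term, so Appendix B applies. Moreover $\|N\|\le C\|X\|/f$ and $[\![N]\!]\le C[\![X]\!]/f$, which gives Eq. (21) for each $\delta_i$.

The energy balance of the pair gives Eq. (14) with $Q=(Q_1+Q_2)/2$. The arguments of Secs. III A and IV A now apply unchanged. The dimer thus obeys Eq. (11) and the first line of Eq. (16), with the same $\Psi$ as a point particle.

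### D. Skyrmions in a narrow track

A skyrmion also feels a Magnus force [12] and may have an effective mass [13]. We take $d=2$ and $\kappa>0$, and replace $\dot{\mathbf r}$ in Eq. (1) by $(1+g\mathsf J)\dot{\mathbf r}$, where $\mathsf J$ is the rotation by $\pi/2$. Here $m$ and $g$ are fixed, and constants may depend on them. Free flight takes place at $y=-gf/\kappa$. With $\eta=\kappa y+gf$,

$$
m\dot\delta=F_x-\delta+gw,\qquad m\dot w=F_y-w-g\delta-\eta,\qquad\dot\eta=\kappa w . \tag{28}
$$

The linear system is stable. For $m>0$ its characteristic polynomial in $\sigma=ms$ is $\sigma^3+2\sigma^2+(1+g^2+m\kappa)\sigma+m\kappa$, which passes the Routh–Hurwitz test. For $m=0$, $\eta$ relaxes at rate $\kappa/(1+g^2)$.

The kernels in $x$ are the time responses stretched by $f$, so their $L^1$ norms do not depend on $f$ and Appendix B applies. The Magnus force does no work, so Eqs. (14) and (23) hold for RB disorder. A constant force produces $\delta=F_x$, so $z_x\cong F_x^0$ and Eq. (11) holds as well.

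For $m=0$ the velocity response is $(1+g\mathsf J)^{-1}$ times a Dirac mass, plus a kernel whose total variation and squared $L^2$ norm are $O(1/f)$. Using $\mathbf F\cdot(1+g\mathsf J)^{-1}\mathbf F=\mathbf F^2/(1+g^2)$ and Eq. (10),

$$
D=\frac{S[\mathbf F^2]}{(1+g^2)^2f^3}+O(f^{-7/2}). \tag{29}
$$

For $m>0$ the response $\mathcal R$ has total variation $O(1/f)$, and Eq. (10) requires only $\int\mathcal R_{yy}^2$. Measure time in units of $m$ and start the unforced system (28) from $(\delta,w,\eta)=(0,1,0)$. Integrating the derivatives of $\eta^2$, $\delta^2$, $w^2$, $\delta\eta$ and $\delta w$ gives

$$
\int(\delta^2+w^2)=\frac12,\qquad g^2\int(w^2-\delta^2)=(2+m\kappa)\int\delta^2 .
$$

Since $\int\mathcal R_{yy}^2dx=\lambda^{-1}\int w^2$, we obtain

$$
D=c\,\frac{\Delta_\perp^2}{2mf^4}+O(f^{-9/2}),\qquad c=\frac{2+m\kappa+g^2}{2+m\kappa+2g^2}. \tag{30}
$$

The Magnus force reduces the amplitude by less than a factor of two.

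### E. Summary

The leading behavior of $D$ as $f\to\infty$ is:

| Model | RF | RB, $m=0$ | RB, fixed $m>0$ |
|---|---|---|---|
| Particle or dimer, $d=1$ | $\Delta_\parallel/f$ | $S[F^2]/f^3$ | $S[U^2]/(m^4f^7)$ |
| Particle, $d\ge2$, $\kappa\ge0$ | $\Delta_\parallel/f$ | $S[\mathbf F^2]/f^3$ | $\mathrm{tr}\,\Delta_\perp^2/(2mf^4)$ |
| Skyrmion, $\kappa>0$ | $\Delta_\parallel/f$ | $S[\mathbf F^2]/[(1+g^2)^2f^3]$ | $c\,\Delta_\perp^2/(2mf^4)$ |

If an amplitude vanishes for some special disorder, $D$ decays faster than the entry shown.

## V. Discussion

Restoring the friction constant $\gamma$, the three RB laws are

$$
D\simeq\frac{S[\mathbf F^2]}{\gamma^4v^3},\qquad D\simeq\frac{\mathrm{tr}\,\Delta_\perp^2}{2\gamma^3mv^4},\qquad D\simeq\frac{S[U^2]}{m^4v^7}.
$$

The last does not depend on the friction. The first gives way to one of the others when the inertial length $mv/\gamma$ reaches the scale on which the force varies. The distance over which bits stay in register is proportional to $v/D$ [10], and so grows as $v^4$, $v^5$ or $v^8$.

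The proposal of Ref. [10] to identify the disorder from $D(f)$ remains valid, since an exponent 1 always signals an RF component. For RB disorder the exponent also reveals whether the carrier has inertia and whether it can move sideways.

We cannot tell from the published account why the simulations of Ref. [10] showed $f^{-3}$ at $m>0$. One possibility, which we offer only as an estimate, is a finite-time effect. By Eq. (22), the fluctuating part of $\mathcal E$ is approximately $K*U$. The bounded term in Eq. (13) then adds about $S[U]/(2mf^3)$ to the variance of $x$, and this exceeds $Dt$ up to times of order $m^3f^4$.

Our results do not cover thermal noise or the domain-wall model with a precessing angle. Nor do they cover the two-dimensional lattice fields simulated in Ref. [10], which are discontinuous in $y$ and homogeneous only under integer shifts.

## Appendix A: Dispersion constant from the passage times

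We use Gordin's martingale method [14] with a single-variable measure of dependence, as in Ref. [15].

Let $\xi_n$ be independent and identically distributed. Let $A(x)$ be a bounded function of them, covariant under integer shifts. Suppose that changing $\xi_0$ changes $A(x)$ by at most a deterministic $h(x)$, with $\int(1+|x|)h\,dx<\infty$. We define $[\![A]\!]$ as the infimum of $\int h$ over such bounds. The last two inequalities in Eq. (6) are then immediate.

Let $\mathcal F_n$ be generated by the $\xi_j$ with $j\le n$, and put

$$
P_n=\langle\,\cdot\,|\mathcal F_n\rangle-\langle\,\cdot\,|\mathcal F_{n-1}\rangle,\qquad A_j=\int_j^{j+1}\!A,\qquad h_j=\int_j^{j+1}\!h .
$$

Then $A_j-\langle A\rangle=\sum_nP_nA_j$ and $|P_nA_j|\le h_{j-n}$. The variables $I_n=\sum_jP_nA_j$ are stationary, ergodic martingale differences with $|I_n|\le\int h$.

Let $M_L=I_0+\dots+I_{L-1}$. The difference between $\int_0^L(A-\langle A\rangle)$ and $M_L$ consists of the terms $P_nA_j$ for which exactly one of $n,j$ lies in $[0,L)$. It is therefore at most $2\sum_j|j|h_j$. Hence

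$$
S[A]=\langle I_0^2\rangle\le[\![A]\!]^2 . \tag{A1}
$$

Appendix B shows that $A=1/p$ satisfies these hypotheses, and that $t(x)=\int_0^xA$ up to a bounded term. With $v=1/\langle A\rangle$ we obtain

$$
x(t)-vt=-vM_{\lfloor x(t)\rfloor}+\text{bounded}.
$$

Since $0\le x(t)\le2ft$, Azuma's inequality gives $|x(t)-vt|\le t^{2/3}$ outside an event whose probability decays faster than any power of $t$. By Doob's inequality, $M$ varies over this window by an amount of order $t^{1/3}$ in root mean square. So $x(t)-vt=-vM_{\lfloor vt\rfloor}+o(\sqrt t)$ in root mean square, which proves Eq. (5).

The Gaussian limit follows from Billingsley's theorem [16]: for stationary, ergodic, square-integrable martingale differences, $M_L/\sqrt L$ converges to a centered Gaussian of variance $\langle I_0^2\rangle$.

Finally, $\mathbf y(t)-\mathbf v_\perp t=\int_0^{x(t)}(\mathbf w-\mathbf v_\perp)/p\,dx$, and the steady-state integrand has zero mean. The same argument gives the formula for $D_\perp$ in Sec. III A.

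## Appendix B: The motion as a function of position

*Bounds.* If $\kappa=0$ then $H=0$. If $0\le4m\kappa\le1$ and $\kappa>0$, then $H$ is a probability density. Otherwise $|H(x)|\le(\nu/\lambda)\,x\,e^{-x/2\lambda}$, so $\|H\|_1\le4m\kappa$. Hence $K$, $H$ and $G$ have $L^1$ norm at most $C$, and each has a finite first moment.

The time responses of Eq. (1) are the same kernels with $f=1$. Therefore $\mathbf u$ and $\boldsymbol\eta=\kappa\mathbf y$ are at most $C$, and $p\ge f/2$ for large $f$.

*Recentering.* We view each slab from the particle, a standard device for random media. Let $\mathbf y_n$ be the transverse position at $x=n$, and set $\xi_n=\theta_{\mathbf y_n}\omega_n$. The point $\mathbf y_n$ depends only on the $\omega_j$ with $j<n$. By translation invariance, $\xi_n$ is independent of those slabs and has the law of $\omega_0$. The $\xi_n$ are thus independent and identically distributed.

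At $x=n+s$ the force on the particle is

$$
\mathbf F=\Phi(s;\theta_{\mathbf a}\xi_n,\theta_{\mathbf b}\xi_{n-1}),\qquad\mathbf a=\int_n^x\frac{\mathbf w}p,\quad\mathbf b=\int_{n-1}^x\frac{\mathbf w}p .
$$

We define $\mathbf F^0(x)=\Phi(s;\xi_n,\xi_{n-1})$, which has the law of the force along a straight line. Both shifts are $O(1/f)$, even if $\mathbf y$ itself is large.

*Fixed-point equation.* With $\rho=\delta/p$, Eq. (1) becomes

$$
\lambda\mathbf u'+\mathbf u+\boldsymbol\eta=\mathbf F-\rho(\mathbf F-\mathbf u-\boldsymbol\eta),\qquad\boldsymbol\eta'=\nu(\mathbf w-\rho\mathbf w). \tag{B1}
$$

This also holds for $m=0$. Inverting the linear part, with $X=(\mathbf u,\boldsymbol\eta)$ and $Z=(\mathbf z,\boldsymbol\zeta)$, gives

$$
X=Z+\Gamma*N[X]. \tag{B2}
$$

Here $N$ collects $\mathbf F-\mathbf F^0$, $\rho(\mathbf F-\mathbf u-\boldsymbol\eta)$ and $\rho\mathbf w$. The nonzero entries of $\Gamma$ are, up to sign, $K$, $G$, $H$ and $H+m\kappa G$.

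Fix a constant $B$, independent of $f$, $m$ and the disorder, that exceeds $1+\|Z\|$ and the bound on the true trajectory. On the ball $\|X\|\le B$ we have $\|N\|\le C/f$.

Consider two sequences $\xi,\tilde\xi$, and let $E$ be the union of the cells whose slab variables differ. For $X,\tilde X$ in the ball,

$$
|N-\tilde N|(x)\le\frac Cf\Big(|X-\tilde X|(x)+\int_{x-C}^{x+C}|X-\tilde X|+\mathbf 1_E(x)\Big). \tag{B3}
$$

Outside $E$ this follows from the Lipschitz property of $\Phi$ and the factors $1/p$. On $E$ it follows from $\|N\|\le C/f$.

Taking $E$ empty, Eq. (B2) is a contraction of the ball for large $f$. Its unique solution is the steady state, which is covariant and satisfies $\|X-Z\|\le C/f$.

*Dependence on one slab.* Subtracting Eq. (B2) for the two sequences gives

$$
|X-\tilde X|\le\mu*\mathbf 1_E+f^{-1}\mu*|X-\tilde X| ,
$$

where $\mu$ is a deterministic positive measure of mass at most $C$ and finite first absolute moment. Iterating,

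$$
|X-\tilde X|\le\pi*\mathbf 1_E,\qquad\pi=\sum_{j\ge0}f^{-j}\mu^{*(j+1)} . \tag{B4}
$$

For large $f$, $\pi$ also has mass at most $C$ and finite first absolute moment.

Changing $\xi_0$ corresponds to $E=[0,2)$. Thus $X$ satisfies the hypotheses of Appendix A, with $[\![X]\!]\le C$. Equation (B3) then gives $[\![N]\!]\le C/f$, which completes the proof of Eq. (9).

The true trajectory solves Eq. (B2) with the forces set to zero for $x<0$. The same comparison applies with $E=(-\infty,0)$, and shows that $\int_0^\infty|X_{\rm true}-X|\,dx$ is at most the first absolute moment of $\pi$. Integrals of $1/p$, $\mathbf w/p$ and $Q$ along the true trajectory therefore differ from their steady-state values by bounded terms.

## Appendix C: Fluctuations of a quadratic form

Let $A=V\cdot\mathcal R*V$, and write $\tau=\mathrm{TV}(\mathcal R)$. This includes the jump at the origin, so $\sup|\mathcal R|\le\tau$. A tilde denotes the replacement of $\xi_0$ by an independent copy. The increment in Eq. (A1) is $I_0=\langle\int(A-\tilde A)\,dx\,|\,\mathcal F_0\rangle$. Since $V-\tilde V$ is supported in $[0,2)$,

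$$
\int(A-\tilde A)=\int_0^2dx\,(V-\tilde V)(x)\cdot\Big[(\mathcal R*V)(x)+\int_0^\infty\mathcal R^{\mathsf T}(s)\tilde V(x+s)\,ds\Big].
$$

In the last integral, the range $x+s\ge3$ involves only the $\xi_n$ with $n\ge2$. This part is centered and independent of both $\mathcal F_0$ and $V-\tilde V$, so it does not contribute to $I_0$. The remaining range contributes $O(\tau)$.

For $0\le x<2$, freezing $\mathcal R$ on each cell gives

$$
(\mathcal R*V)(x)=\sum_{j\ge0}\mathcal R(j)V_{-2-j}+O(\tau).
$$

The martingale increments of $V$ are $\sigma_n=V_n+r_n-r_{n-1}$, where $r_n=\langle V_{n+1}|\mathcal F_n\rangle$ is at most $C$. They are uncorrelated and have covariance $\Delta_V$. A summation by parts replaces $V_{-2-j}$ by $\sigma_{-2-j}$ at a cost $O(\tau)$. Since $\langle\int_0^2(V-\tilde V)\,|\,\mathcal F_0\rangle=\sigma_0$, we obtain

$$
I_0=\sigma_0\cdot\sum_{j\ge0}\mathcal R(j)\,\sigma_{-2-j}+O(\tau).
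$$

The factor $\sigma_0$ depends only on $\xi_0$ and $\xi_{-1}$, so it is independent of the sum. The mean square of the product is therefore $\sum_j\mathrm{tr}\,[\Delta_V\mathcal R(j)\Delta_V\mathcal R(j)^{\mathsf T}]$. This is the squared $L^2$ norm of the step approximation to $\Delta_V^{1/2}\mathcal R\Delta_V^{1/2}$. Removing the approximation changes the norm by $O(\tau)$, which proves Eq. (10).

## References

[1] S. S. P. Parkin, M. Hayashi, and L. Thomas, Science **320**, 190 (2008).

[2] A. Fert, V. Cros, and J. Sampaio, Nat. Nanotechnol. **8**, 152 (2013).

[3] A. V. Hlushchenko *et al.*, arXiv:2611.22460.

[4] A. E. Koshelev and V. M. Vinokur, Phys. Rev. Lett. **73**, 3580 (1994).

[5] H. Kesten and G. C. Papanicolaou, Commun. Math. Phys. **65**, 97 (1979).

[6] S. Scheidl and V. M. Vinokur, Phys. Rev. E **57**, 2574 (1998).

[7] A. B. Kolton, *Pinning induced fluctuations on driven vortices*, arXiv:cond-mat/0510075.

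[8] F. Elías, A. B. Kolton, and K. J. Wiese, arXiv:2204.09003.

[9] S. I. Denisov, E. S. Denisova, and H. Kantz, *Biased diffusion in a piecewise linear random potential*, arXiv:1002.3360.

[10] F. Elías and A. B. Kolton, *Driven particle dispersion in narrow disordered racetracks*, arXiv:2208.05031.

[11] J.-P. Bouchaud and A. Georges, Phys. Rep. **195**, 127 (1990).

[12] A. A. Thiele, Phys. Rev. Lett. **30**, 230 (1973).

[13] C. Schütte, J. Iwasaki, A. Rosch, and N. Nagaosa, Phys. Rev. B **90**, 174434 (2014).

[14] M. I. Gordin, Dokl. Akad. Nauk SSSR **188**, 739 (1969).

[15] W. B. Wu, Proc. Natl. Acad. Sci. USA **102**, 14150 (2005).

[16] P. Billingsley, Proc. Am. Math. Soc. **12**, 788 (1961).
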